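\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\zm}{\zeta^{\mathcal M}}
\newcommand{\sy}[1]{\langle #1\rangle}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\st}{st}

\title{Motivic double shuffle through an affine model}
\author{Claude}
\date{Autonomous unpublished manuscript}

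\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Call a tuple $\kk=(k_1,\ldots,k_p)$ of positive integers \emph{convergent} if
$k_1\geq 2$. Its weight is $k_1+\cdots+k_p$, and its multiple zeta value is
\[
\zeta(\kk)=\sum_{a_1>\cdots>a_p>0}a_1^{-k_1}\cdots a_p^{-k_p}.
\]
A product of two such numbers can be expanded in two ways: as a shuffle, using
integrals, and as a stuffle, using series.

Goncharov and Manin \cite{GM04} lifted $\zeta(\kk)$ to a framed mixed Tate motive
$\zm(\kk)$, built from a moduli space of genus $0$ curves, and Soud\`eres
\cite{Sou10} proved that these lifts obey both expansions. An earlier proof by
Goncharov \cite{Gon02}, for another construction of the motives, specialises
variations of Hodge structure and uses the injectivity of regulators.
Soud\`eres starts instead from Cartier's decomposition of a product of
integrands on the cube. Its terms have poles inside the moduli space, so he
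resolves the arrangement of all the hypersurfaces $\prod_{i\in I}x_i=1$. He must
then follow the strata, the poles and the cube through the resolution. The
double shuffle relations also follow from the pentagon equation
\cite{Fur11,Mar26} and from the confluence relations \cite{HS19}. Like
\cite{Gon02}, these works cover the regularised relations too, which are not
considered here. To apply them to $\zm$, one must first prove the pentagon or
confluence relations for these motives.

We give a short direct proof of Soud\`eres' theorem, that is, of the shuffle
(Proposition \ref{shuffle}) and the stuffle (Proposition \ref{stuffle}) for all
convergent tuples. Two observations replace the resolution. First, if the
variables of one factor are written in reverse order, every term of Cartier's
decomposition is regular on the moduli space. Markarian \cite{Mar20} uses this
reversal for real integrals, and leaves a motivic version of his relations to
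future work. Second, the permutation of variables which brings a term to
standard form does not have to act on any variety. It only has to define a
morphism from the moduli space to the affine variety
\[
Y_n:\qquad x_1\cdots x_r+u_r\cdots u_n=1\qquad(1\leq r\leq n),
\]
which also carries the motivic multiple zeta values of weight $n$. This morphism
extends over the faces of the cell of integration simply because its coordinates
are bounded on that cell.

The second observation is what this article adds. The variety $Y_n$ is modelled
on Terasoma's blow-up of affine space along two flags \cite{Ter02}, and its
coordinates are $2n$ of Brown's dihedral coordinates \cite{Bro09}. We prove all
that we need about it. For the shuffle we give a condensed form of the argument
of \cite{Sou10}. Apart from Zariski's main theorem and semialgebraic
triangulation, we quote only the facts on motives and moduli spaces that
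underlie the definition of $\zm$. Varieties, morphisms, forms and hyperplanes are
defined over $\Q$.

\section{The double shuffle on domains and integrands}

Throughout, $\kk=(k_1,\ldots,k_p)$ and $\bl=(l_1,\ldots,l_q)$ are convergent
tuples of weights $n$ and $m$, and $N=n+m$.

\subsection{Simplicial coordinates and the shuffle}\label{secsh}

The word of $\kk$ is $\ve_1\cdots\ve_n=0^{k_1-1}1\cdots0^{k_p-1}1$. Put
$g_0(t)=t$, $g_1(t)=1-t$ and
\[
\om_\kk=\frac{dt_1\wedge\cdots\wedge dt_n}{g_{\ve_1}(t_1)\cdots g_{\ve_n}(t_n)},
\qquad \Delta_n=\{1>t_1>\cdots>t_n>0\}.
\]
Then $\zeta(\kk)=\int_{\Delta_n}\om_\kk$.

Let $\sh(\kk,\bl)$ be the set of total orders on $t_1,\ldots,t_N$ in which
$t_1>\cdots>t_n$ and $t_{n+1}>\cdots>t_N$. Each such order $\sigma$ defines an open
simplex $\Delta_\sigma\subset\Delta_n\times\Delta_m$. These simplices are disjoint,
and their union is dense. Reading the letters of the two words in the order
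$\sigma$ gives the word of a convergent tuple, which we also call $\sigma$. The
renumbering of the variables that takes $\Delta_\sigma$ to $\Delta_N$ takes
$\om_\kk\wedge\om_\bl$ to $\pm\om_\sigma$.

\subsection{Cubical coordinates and the stuffle}

The substitution $t_r=w_1\cdots w_r$ identifies $\Delta_n$ with the cube $(0,1)^n$
and has Jacobian $t_1\cdots t_{n-1}$. Cut $(w_1,\ldots,w_n)$ into consecutive
blocks of lengths $k_1,\ldots,k_p$. Let $X_i$ be the product of the $i$-th block,
and let $T_i=X_1\cdots X_i$. Then $\om_\kk=f_\kk(w_1,\ldots,w_n)\,d^nw$, where, on
the cube,
\begin{equation}\label{series}
f_\kk=\frac{T_1\cdots T_{p-1}}{(1-T_1)\cdots(1-T_p)}
=\sum_{a_1>\cdots>a_p\geq0}X_1^{a_1}\cdots X_p^{a_p}.
\end{equation}

Let $\st(\kk,\bl)$ be the set of ways to merge two chains $a_1>\cdots>a_p$ and
$b_1>\cdots>b_q$ into one, equalities $a_i=b_j$ being allowed. Given such a merge
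$\sigma$, replace each term $a_i$, $b_j$ or $a_i=b_j$ of the merged chain by $k_i$,
$l_j$ or $k_i+l_j$ respectively. The result is a convergent tuple, again called
$\sigma$. These tuples are the terms of the stuffle product, with their
multiplicities.

\begin{defn}
An ordering $y=(y_1,\ldots,y_N)$ of the variables $w_1,\ldots,w_N$ is
\emph{connected} if each set $\{y_1,\ldots,y_r\}$ has the form
$\{w_i,w_{i+1},\ldots,w_j\}$.
\end{defn}

Here is Cartier's decomposition, with the reversal of \cite{Mar20}.

\begin{lem}\label{cartier}
There are connected orderings $y_\sigma$ such that
\[
f_\kk(w_n,\ldots,w_1)\,f_\bl(w_{n+1},\ldots,w_N)
=\sum_{\sigma\in\st(\kk,\bl)}f_\sigma(y_\sigma).
\]
\end{lem}

\begin{proof}
Expand both factors by \eqref{series}, with exponents $a_i$ and $b_j$, and group
the terms by the merge $\sigma$ that their exponents define. By \eqref{series}
again, the terms of type $\sigma$ add up to $f_\sigma(y_\sigma)$, where $y_\sigma$
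lists the blocks of the two factors in the order $\sigma$. When $a_i=b_j$, we put
the block of the first factor first. An initial segment of $y_\sigma$ is the union
of an initial segment of $(w_n,\ldots,w_1)$ and one of $(w_{n+1},\ldots,w_N)$. Its
indices therefore form an interval.
\end{proof}

\section{Moduli spaces of curves; bounded functions and forgetful maps}

\subsection{The standard cell}

Write $M_n$ for the moduli space $\mathcal M_{0,n+3}$ of configurations
$(0,1,\infty,t_1,\ldots,t_n)$ of distinct points on $\mathbb P^1$. It is the
complement in $\A^n$ of the hyperplanes $t_i=0$, $t_i=1$ and $t_i=t_j$. In cubical
coordinates,
\begin{equation}\label{intervals}
M_n=\{w\in\A^n:\ w_iw_{i+1}\cdots w_j\neq0,1\text{ for all }i\leq j\}.
\end{equation}
The space $\ol M_n$ of stable curves is smooth and projective, and its boundary
$\ol M_n\sm M_n$ is a simple normal crossing divisor whose open strata are
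products of spaces $M_j$. Permutations of the marked points and forgetful maps
extend to these compactifications (\cite{Knu83}, \cite[\S2]{GM04}).

Following \cite{Bro09}, let $M_n^\delta$ be the complement in $\ol M_n$ of the
boundary divisors that do not meet the closure of $\Delta_n$ in $\ol M_n(\R)$. Put
$B_n=M_n^\delta\sm M_n$. For an open set $C$ of real points, we call
$\partial C=\ol C\sm C$ its frontier.

\begin{lem}\label{bounded}
The frontier $\partial\Delta_n$ is Zariski dense in $B_n$. A regular function on
$M_n$ which is bounded on $\Delta_n$ is regular on $M_n^\delta$.
\end{lem}

\begin{proof}
Near a point of $\partial\Delta_n$, choose real coordinates in which the boundary
is a union of coordinate hyperplanes. Since $\Delta_n$ is a connected component of
$M_n(\R)$, it contains one of the local orthants cut out by these hyperplanes.
So $\partial\Delta_n$ contains a non-empty open set of real points of each
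component of $B_n$, which proves the first claim.

A function with a pole along a component of $B_n$ tends to infinity at all points
of a dense Zariski open subset of that component, hence at some point of
$\partial\Delta_n$. A bounded function thus has no polar divisor on the smooth
variety $M_n^\delta$, and is regular there.
\end{proof}

\subsection{The product of two forgetful maps}

Let $\beta:\ol M_N\to\ol M_n\times\ol M_m$ be the morphism which keeps
$0,1,\infty,t_1,\ldots,t_n$ in the first factor and
$0,1,\infty,t_{n+1},\ldots,t_N$ in the second.

\begin{lem}\label{beta}
The morphism $\beta$ is an isomorphism over $M_n\times M_m$.
\end{lem}

\begin{proof}
Take a stable curve above $(t_1,\ldots,t_N)\in M_n\times M_m$, and contract it onto
the component on which $0,1,\infty$ have distinct images. The marked points land
at $0,1,\infty,t_1,\ldots,t_N$, and no three of these values are equal. By
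stability, the curve is this component with one three-pointed line attached for
each equality $t_i=t_{n+j}$. So the fibre is a single point. As $\beta$ is proper
and birational with smooth target, Zariski's main theorem applies.
\end{proof}

\section{Framed motives and the motivic shuffle}

\subsection{The framed motive of an integral}

We work in the category of mixed Tate motives over $\Q$, with its weight
filtration and its Betti and de Rham realisations \cite[\S1]{DG05}. An
$n$-framed motive is an object $H$ together with morphisms
$v:\Q(-n)\to\Gr^W_{2n}H$ and $f:\Gr^W_0H\to\Q(0)$. Morphisms respecting the frames
generate an equivalence relation, and the classes $[H;v;f]$ form a graded algebra
$\mathcal A_\bullet$ \cite{Gon05}. The class is bilinear in $(v,f)$, a zero frame
giving the zero class, and multiplication is the tensor product.

\begin{defn}
A variety is \emph{linearly stratified} if it has a finite filtration by closed
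subsets whose successive differences are isomorphic to complements of hyperplane
arrangements in affine spaces. A \emph{Tate pair} $(V,D)$ is a smooth irreducible
variety $V$ with a simple normal crossing divisor $D$, such that $V$ and all
intersections of components of $D$ are linearly stratified.
\end{defn}

For example, remove some boundary divisors from $\ol M_n$ and let $D$ be a union of
some of the remaining ones. This is a Tate pair, since all the intersections are
unions of open strata. The product
$(V,D)\times(V',D')=(V\times V',\,D\times V'\cup V\times D')$ of two Tate pairs is
a Tate pair.

A smooth linearly stratified variety has a mixed Tate motive. Indeed, motives
with compact support have localisation triangles, take the value $\Q(d)[2d]$ on
$\A^d$, and for smooth varieties are dual to the usual motives up to twist and
shift \cite[\S\S4.1, 4.3]{Voe00}. So one can use induction on the number of
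hyperplanes and then on the filtration. For a Tate pair of dimension $n$, the
complex $\cdots\to\coprod D_i\cap D_j\to\coprod D_i\to V$ therefore defines a mixed
Tate motive $\HH^n(V,D)$, exactly as in \cite[\S4]{GM04}. It has weights between
$0$ and $2n$, it is contravariant for morphisms of pairs, and it realises to
relative cohomology.

A \emph{domain} of $(V,D)$ is an open semialgebraic set $C\subset V(\R)$ with
$\ol C$ compact and $\partial C\subset D$. We allow $C$ to meet $D$. Let $\om$ be a
regular $n$-form on $V$ with no zero on $C$, and \emph{orient $C$ by $\om$}.
Being of top degree, $\om$ has a class in $\HH^n_{\mathrm{dR}}(V,D)$. Its image in
weight $2n$ is a frame $[\om]$. The fundamental class of $C$ in Borel--Moore
homology $\HH_n^{\mathrm{BM}}(C)=\HH_n(\ol C,\partial C)$ maps to
$\HH_n(V(\C),D(\C))$. Its restriction to the weight $0$ part of $\HH^n(V,D)$ is a
frame $[C]$. We set
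\[
\sy{V,D;\om,C}=\bigl[\HH^n(V,D);[\om];[C]\bigr]\in\mathcal A_n .
\]
Replacing $\om$ by $-\om$ changes the sign of both frames, so it does not change
this class.

\begin{lem}\label{rules}
These classes obey the following rules.
\begin{enumerate}
\item[(a)] $\sy{V,D;\om,C}$ is additive in forms $\om$ that induce the same
orientation on $C$. If $C_1,\ldots,C_j\subset C$ are disjoint domains with dense
union, it equals $\sum_i\sy{V,D;\om,C_i}$.
\item[(b)] If a morphism $\vp:V\to V'$ maps $D$ into $D'$ and $C$ diffeomorphically
onto $C'$, then $\sy{V,D;\vp^*\om,C}=\sy{V',D';\om,C'}$.
\item[(c)] $\sy{V,D;\om,C}\,\sy{V',D';\om',C'}
=\sy{(V,D)\times(V',D');\om\wedge\om',C\times C'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Rule (a) is bilinearity: a triangulation of $\ol C$ compatible with $C$ and the
$C_i$ shows that $[C]=\sum[C_i]$.

For (b), note that any continuous map $\vp:\ol C\to\ol{C'}$ which restricts to a
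homeomorphism $C\to C'$ satisfies
\begin{equation}\label{frontier}
\vp(\partial C)\subset\partial C'.
\end{equation}
Indeed, if points $z_i\in C$ tend to $z$ and $\vp(z)\in C'$, then they also tend to
$(\vp|_C)^{-1}(\vp(z))$, so $z\in C$. Thus $\vp$ is a map of compact pairs, and it
sends the fundamental class of $C$ to that of $C'$. Hence
$\vp^*:\HH^n(V',D')\to\HH^n(V,D)$ respects the frames.

For (c), the K\"unneth morphism respects the frames.
\end{proof}

For a regular $n$-form $\om$ on $M_n^\delta$ with no zero on $\Delta_n$, we write
\[
I(\om)=\sy{M_n^\delta,B_n;\om,\Delta_n}.
\]

The polar divisor $A_\kk$ of $\om_\kk$ on $\ol M_n$ is a union of boundary divisors
and does not meet $\ol\Delta_n$ \cite[Corollary 3.2]{GM04}. Let $\ol B_n$ be the
Zariski closure of $\partial\Delta_n$ in $\ol M_n$. In our notation, the definition
of Goncharov and Manin reads as follows.

\begin{defn}
The \emph{motivic multiple zeta value} of $\kk$ is
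\[
\zm(\kk)=\sy{\ol M_n\sm A_\kk,\ \ol B_n\sm A_\kk;\ \om_\kk,\Delta_n}.
\]
\end{defn}

Rule (b), applied to the inclusion $M_n^\delta\subset\ol M_n\sm A_\kk$, gives
\begin{equation}\label{zI}
\zm(\kk)=I(\om_\kk).
\end{equation}

\subsection{The shuffle relation}

\begin{prop}\label{shuffle}
For all convergent tuples $\kk$ and $\bl$, we have in $\mathcal A_N$
\[
\zm(\kk)\,\zm(\bl)=\sum_{\sigma\in\sh(\kk,\bl)}\zm(\sigma).
\]
\end{prop}

\begin{proof}
Let $V=\beta^{-1}(M_n^\delta\times M_m^\delta)$. By Lemma \ref{beta} we may regard
$U=M_n\times M_m$ as an open subset of $V$ containing $M_N$. Put $E=V\sm U$ and
$F=V\sm M_N$, so that $E\subset F$. The sets $\ol M_N\sm V$ and $E$ are preimages of
divisors and avoid $M_N$, so they are unions of boundary divisors. Hence $(V,E)$
and $(V,F)$ are Tate pairs.

The set $C=\Delta_n\times\Delta_m$ is open and closed in $U(\R)$. It has compact
closure in $V(\R)$ because $\beta$ is proper. So it is a domain of $(V,E)$.
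Likewise each $\Delta_\sigma\subset C$, being open and closed in $M_N(\R)$, is a
domain of $(V,F)$. Put $\om=\beta^*(\om_\kk\wedge\om_\bl)$. Then
\[
\zm(\kk)\,\zm(\bl)=\sy{V,E;\om,C}=\sy{V,F;\om,C}
=\sum_\sigma\sy{V,F;\om,\Delta_\sigma}.
\]
The first equality comes from \eqref{zI}, rule (c) and rule (b) for $\beta$, the
second from rule (b) for the identity, and the third from rule (a).

Fix $\sigma$ and renumber the marked points as in \S\ref{secsh}. Then
$\Delta_\sigma$ becomes $\Delta_N$ and $\om$ becomes $\pm\om_\sigma$. The variety $V$
becomes the complement of some boundary divisors that avoid $\ol\Delta_N$, so it
contains $M_N^\delta$. By rule (b) for this inclusion, the term indexed by $\sigma$
is $I(\om_\sigma)=\zm(\sigma)$.
\end{proof}

\section{The motivic stuffle}

\subsection{The variety $Y_n$}

Put $t_0=1$ and $t_{n+1}=0$. Let $Y_n$ be the affine scheme with coordinates
$t_r,x_r,u_r$ $(1\leq r\leq n)$ and equations
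\begin{equation}\label{Y}
t_r=x_r\,t_{r-1},\qquad 1-t_r=u_r\,(1-t_{r+1})\qquad(1\leq r\leq n).
\end{equation}
Eliminating the $t_r$ gives the equations of the introduction. The projection to
$(t_1,\ldots,t_n)$ is an isomorphism over $(\A^1\sm\{0,1\})^n$. We use it to regard
$(\A^1\sm\{0,1\})^n$, and hence $\Delta_n$, as a subset of $Y_n$. Let
$D_n\subset Y_n$ be the zero set of $\prod_{r=1}^{n+1}(t_{r-1}-t_r)$.

\begin{prop}\label{model}
The pair $(Y_n,D_n)$ is a Tate pair of dimension $n$, and $\Delta_n$ is a domain of
it. For every convergent $\kk$ of weight $n$, the form $\om_\kk$ is regular on
$Y_n$.
\end{prop}

\begin{proof}
\emph{Charts.} For $1\leq a\leq n$, let $U_a=\{t_{a-1}\neq0,\ t_{a+1}\neq1\}$. These
open sets cover $Y_n$: take for $a$ the first index in $\{1,\ldots,n\}$ with
$t_a=0$, or $a=n$ if there is none. By \eqref{Y}, $t_r$ divides $t_{a-1}$ for $r<a$,
and $1-t_r$ divides $1-t_{a+1}$ for $r>a$. So $U_a$ is the locus where
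\[
h_a=\prod_{1\leq r<a}t_r\prod_{a<r\leq n}(1-t_r)
\]
is invertible. On it, the equations \eqref{Y} are equivalent to
\begin{equation}\label{chart}
1-t_r=u_r\cdots u_{a-1}(1-t_a)\quad(r<a),\qquad
t_r=t_a\,x_{a+1}\cdots x_r\quad(r>a),
\end{equation}
together with $x_r=t_r/t_{r-1}$ for $r\leq a$ and $u_r=(1-t_r)/(1-t_{r+1})$ for
$r\geq a$. Thus
\[
(z_1,\ldots,z_n)=(u_1,\ldots,u_{a-1},\,t_a,\,x_{a+1},\ldots,x_n)
\]
identifies $U_a$ with the open set $\{h_a\neq0\}$ of $\A^n$. All the charts contain
$\Delta_n$, so $Y_n$ is smooth and irreducible of dimension $n$.

\emph{The divisor.} The factors of the equation of $D_n$ are $1-t_1$, $t_n$ and
\[
t_{r-1}-t_r=
\begin{cases}
(1-u_{r-1})(1-t_r)&\text{if }2\leq r\leq a,\\
(1-x_r)\,t_{r-1}&\text{if }a<r\leq n.
\end{cases}
\]
By \eqref{chart}, $D_n\cap U_a$ is therefore the union of the hyperplanes $z_i=0$
and $z_i=1$ in $U_a$. So $D_n$ has simple normal crossings.

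\emph{The forms.} The substitution \eqref{chart} is triangular, with Jacobian
$\pm(1-t_2)\cdots(1-t_a)\,t_a\cdots t_{n-1}$. Hence
\[
\frac{dt_1\wedge\cdots\wedge dt_n}{t_1\cdots t_{n-1}\,(1-t_2)\cdots(1-t_n)}
=\pm\frac{dz_1\wedge\cdots\wedge dz_n}{h_a}
\]
is regular on every $U_a$. Since $\ve_1=0$ and $\ve_n=1$, the form $\om_\kk$ is this
form multiplied by a polynomial in the $t_r$.

\emph{The stratification.} By \eqref{Y}, $t_r=1$ implies $t_{r-1}=1$, and $t_r=0$
implies $t_{r+1}=0$. So $Y_n$ is the disjoint union, for $0\leq b<c\leq n+1$, of the
sets
\[
S_{b,c}=\{t_r=1\text{ for }r\leq b,\quad t_r\neq0,1\text{ for }b<r<c,\quad
t_r=0\text{ for }r\geq c\}.
\]
The union of the $S_{b',c'}$ with $b'\geq b$ and $c'\leq c$ is the closed set
$\{t_b=1,\,t_c=0\}$. Listing the $S_{b,c}$ by increasing $c-b$ thus gives a
filtration by closed subsets. On $S_{b,c}$, the equations \eqref{Y} say that
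\[
x_r=\frac{t_r}{t_{r-1}}\quad(r\leq c),\qquad
u_r=\frac{1-t_r}{1-t_{r+1}}\quad(r\geq b),
\]
and they leave the other $x_r$ and $u_r$ free. Take as coordinates these free
variables and the $t_r$ with $b<r<c$. Then $S_{b,c}$ is a hyperplane complement,
and setting any $t_r$, $x_r$ or $u_r$ equal to $0$ or $1$ is an affine-linear
condition on it.

Now let $Z$ be $Y_n$ or an intersection of components of $D_n$. The set $S_{b,c}$
lies in the chart $U_{\min(c,n)}$, where $Z$ is empty or is defined by conditions
$z_i=0$ and $z_j=1$. So $Z\cap S_{b,c}$ is empty or is a hyperplane complement in
an affine subspace. Hence $Z$ is linearly stratified.

\emph{The domain.} All the coordinates $t_r,x_r,u_r$ lie between $0$ and $1$ on
$\Delta_n$, so its closure in $Y_n(\R)$ is compact. At a point of its frontier, one
of the inequalities $t_{r-1}>t_r$ becomes an equality, so the point lies in $D_n$.
\end{proof}

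\subsection{Motivic multiple zeta values on $Y_n$}

When the target is affine, a change of variables only has to be defined on the
open moduli space.

\begin{lem}\label{extension}
Let $(V,D)$ be a Tate pair of dimension $n$ with $V$ affine. Let $C$ be a domain,
and $\om$ a regular $n$-form on $V$ with no zero on $C$. Suppose that a morphism
$\vp:M_n\to V$ maps $\Delta_n$ diffeomorphically onto $C$. Then $\vp^*\om$ is regular
on $M_n^\delta$, and
\[
I(\vp^*\om)=\sy{V,D;\om,C}.
\]
\end{lem}

\begin{proof}
Embed $V$ as a closed subvariety of an affine space. Since $\ol C$ is compact, the
coordinates of $\vp$ are bounded on $\Delta_n$. By Lemma \ref{bounded}, $\vp$ extends
to a morphism $M_n^\delta\to V$. By \eqref{frontier}, the Zariski closed set
$\vp^{-1}(D)$ contains $\partial\Delta_n$. By Lemma \ref{bounded} again, it contains
$B_n$. Rule (b) now applies.
\end{proof}

\begin{coro}\label{connected}
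Let $\kk$ be convergent of weight $n$, and let $y$ be a connected ordering of
$w_1,\ldots,w_n$. Then $f_\kk(y)\,d^nw$ is regular on $M_n^\delta$, and
\[
I\bigl(f_\kk(y)\,d^nw\bigr)=\sy{Y_n,D_n;\om_\kk,\Delta_n}=\zm(\kk).
\]
\end{coro}

\begin{proof}
Since $y$ is connected, \eqref{intervals} shows that
\[
\vp(w)=(y_1,\ y_1y_2,\ \ldots,\ y_1\cdots y_n)
\]
defines a morphism $M_n\to(\A^1\sm\{0,1\})^n\subset Y_n$. It maps the cell
$(0,1)^n$ diffeomorphically onto $\Delta_n$, and
$\vp^*\om_\kk=\pm f_\kk(y)\,d^nw$. Proposition \ref{model} and Lemma
\ref{extension} give the regularity and the first equality. The middle term does
not depend on $y$. Taking $y=(w_1,\ldots,w_n)$ shows that it is
$I(\om_\kk)=\zm(\kk)$.
\end{proof}

\subsection{The stuffle relation}

\begin{prop}\label{stuffle}
For all convergent tuples $\kk$ and $\bl$, we have in $\mathcal A_N$
\[
\zm(\kk)\,\zm(\bl)=\sum_{\sigma\in\st(\kk,\bl)}\zm(\sigma).
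\]
\end{prop}

\begin{proof}
By \eqref{intervals}, the formula
\[
w\longmapsto\bigl((w_n,\ w_nw_{n-1},\ \ldots,\ w_n\cdots w_1),\
(w_{n+1},\ w_{n+1}w_{n+2},\ \ldots,\ w_{n+1}\cdots w_N)\bigr)
\]
defines a morphism from $M_N$ to the affine variety $Y_n\times Y_m$. It maps the
cell $(0,1)^N$ diffeomorphically onto $\Delta_n\times\Delta_m$. Therefore
\begin{align*}
\zm(\kk)\,\zm(\bl)
&=\sy{(Y_n,D_n)\times(Y_m,D_m);\ \om_\kk\wedge\om_\bl,\ \Delta_n\times\Delta_m}\\
&=I\bigl(f_\kk(w_n,\ldots,w_1)\,f_\bl(w_{n+1},\ldots,w_N)\,d^Nw\bigr),
\end{align*}
first by Corollary \ref{connected} and rule (c), then by Lemma \ref{extension}. By
Lemma \ref{cartier}, the last form is the sum of the forms
$f_\sigma(y_\sigma)\,d^Nw$, which all induce the same orientation on the cube. By
Corollary \ref{connected}, each of them is regular on $M_N^\delta$ and satisfies
$I(f_\sigma(y_\sigma)\,d^Nw)=\zm(\sigma)$. Rule (a) completes the proof.
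\end{proof}

\begin{rem}
Soud\`eres illustrates the obstruction to working on the moduli space with
$\kk=\bl=(2,1)$ and $\sigma=(4,2)$. Without the reversal, this term has a pole along
$w_1w_2w_4w_5=1$, which meets $M_6$. Here $y_\sigma=(w_3,w_2,w_4,w_5,w_1,w_6)$, and
the pole lies along $w_2w_3w_4w_5=1$, which is the diagonal $t_1=t_5$.
\end{rem}

\begin{rem}
The morphisms in the proof of Lemma \ref{rules} respect the full de Rham and Betti
classes of $\om$ and $C$, and not only the frames. Propositions \ref{shuffle} and
\ref{stuffle} therefore also hold for the corresponding motivic periods in the
sense of \cite{Bro15}.
\end{rem}

\begin{thebibliography}{Mar26}

\bibitem[Bro09]{Bro09}
F.~Brown, \emph{Multiple zeta values and periods of moduli spaces
$\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42}
(2009), 371--489.

\bibitem[Bro15]{Bro15}
F.~Brown, \emph{Notes on motivic periods}, arXiv:1512.06410.

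\bibitem[DG05]{DG05}
P.~Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate
mixte}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{38} (2005), 1--56.

\bibitem[Fur11]{Fur11}
H.~Furusho, \emph{Double shuffle relation for associators}, Ann. of Math.
\textbf{174} (2011), 341--360.

\bibitem[GM04]{GM04}
A.~B. Goncharov and Yu.~I. Manin, \emph{Multiple $\zeta$-motives and moduli spaces
$\overline{\mathcal M}_{0,n}$}, Compos. Math. \textbf{140} (2004), 1--14.

\bibitem[Gon02]{Gon02}
A.~B. Goncharov, \emph{Periods and mixed motives}, arXiv:math/0202154.

\bibitem[Gon05]{Gon05}
A.~B. Goncharov, \emph{Galois symmetries of fundamental groupoids and
noncommutative geometry}, Duke Math. J. \textbf{128} (2005), 209--284.

\bibitem[HS19]{HS19}
M.~Hirose and N.~Sato, \emph{Iterated integrals on
$\mathbb P^1\setminus\{0,1,\infty,z\}$ and a class of relations among multiple zeta
values}, Adv. Math. \textbf{348} (2019), 163--182.

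\bibitem[Knu83]{Knu83}
F.~F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II},
Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[Mar20]{Mar20}
N.~Markarian, \emph{On generalized stuffle relations between cell-zeta values},
arXiv:2008.00855.

\bibitem[Mar26]{Mar26}
N.~Markarian, \emph{Multiplicative convolution and double shuffle relations},
arXiv:2604.26357.

\bibitem[Sou10]{Sou10}
I.~Soud\`eres, \emph{Motivic double shuffle}, Int. J. Number Theory \textbf{6}
(2010), 339--370; arXiv:0808.0248.

\bibitem[Ter02]{Ter02}
T.~Terasoma, \emph{Mixed Tate motives and multiple zeta values}, Invent. Math.
\textbf{149} (2002), 339--369.

\bibitem[Voe00]{Voe00}
V.~Voevodsky, \emph{Triangulated categories of motives over a field}, Cycles,
transfers, and motivic homology theories, Ann. of Math. Stud., vol.~143,
Princeton University Press, 2000, pp.~188--238.

\end{thebibliography}

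\end{document}
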